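\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Li}{Li}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}_{2}(\mathbb{Z})}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Ramanujan Type Congruences for Families of Quotients of Klein Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fixed pattern of exponents defines, for varying primes $p$, a product of eta functions and Klein forms of level $p$. We classify, in every weight, the holomorphic patterns that satisfy Ramanujan type congruences for infinitely many primes. If a Klein form is present, the pattern must be one of two classical products, of weights $2$ and $3$. Every other such pattern, cuspidal or not, has at all large primes no congruence family modulo powers of $p$, however slowly the modulus is allowed to grow. For eta quotients we give an exact criterion in terms of forms of level one. It yields infinite families of cusp forms with congruences, one member of which is missing from the list of Huber, Mayes, Opoku and Ye. For patterns with trailing zeros, the first congruence is shown to be equivalent to the exactness of an elliptic differential, and this proves their conjecture on chimeral congruences. The main proof uses the Fricke involution to reach weight $p-3$ modulo $p$, where $U_p$ is injective, and then rules out the resulting identity by means of denominators in characteristic zero.
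\end{abstract}

\maketitle

\section{Introduction}

Let $q=e^{2\pi i\tau}$ and $(a;q)_\infty=\prod_{n\ge0}(1-aq^n)$. The $t$-core partitions are counted by the coefficients of $(q^t;q^t)_\infty^t/(q;q)_\infty$. For $t=5,7,11$ these coefficients satisfy congruences modulo every power of $t$ \cite{GKS}, and the first congruence in each family gives Ramanujan's congruence for the partition function. Huber, Mayes, Opoku and Ye \cite{HMOY} placed these examples among the products
\begin{equation}\label{prod}
f_{a_0,\ldots,a_{(p-1)/2}}=q^{\ell}(q^p;q^p)_\infty^{a_0}\prod_{n=1}^{(p-1)/2}(q^n,q^{p-n};q^p)_\infty^{a_n}
\end{equation}
that are holomorphic modular forms for $\Gamma_1(p)$, and searched for congruences in weights at most $5$ and levels $p\le19$. They observed that some patterns of exponents recur from one prime to the next. They conjectured that four of these give congruences modulo all powers of every large prime, and that eight others give the first congruence. This raises the question of which patterns, in any weight, have such a property. The present work answers it.

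Write $\eta(\tau)=q^{1/24}(q;q)_\infty$ and
$$
K_{p,n}=q^{n(n-p)/2p}\,\frac{(q^n,q^{p-n};q^p)_\infty}{(q^p;q^p)_\infty^2},\qquad 0<n<p .
$$
A \emph{pattern} is a list of integers $(c,d;\vec e\,)$, with $\vec e=(e_1,\ldots,e_r)$, such that $k=(c+d)/2-\sum e_n$ is a positive integer. If $\vec e\ne0$ we take $e_r\ne 0$. For primes $p>\max(r,3)$ put
\begin{equation}\label{fp}
f_p=\eta(\tau)^c\,\eta(p\tau)^d\prod_{n=1}^rK_{p,n}^{e_n}.
\end{equation}
For $p>2r$, this is the product \eqref{prod} with exponents $(2k,c+e_1,\ldots,c+e_r,c,\ldots,c)$. Let $\langle x\rangle$ be the fractional part of $x$, and set
$$
\mathfrak o(x)=\frac d{24}-\frac12\sum_{n=1}^re_n\langle nx\rangle(1-\langle nx\rangle).
$$
By \cite[Lemma 2.2]{HMOY}, $f_p\in M_k(\Gamma_1(p))$ exactly when $cp+d$ is a nonnegative multiple of $24$, $p$ divides $\sum n^2e_n$, and $c/24+p\,\mathfrak o(u/p)\ge0$ for $0<u<p$. This can happen for infinitely many $p$ only if
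\begin{equation}\label{hol}
c\ge0,\qquad \sum_n n^2e_n=0,\qquad \mathfrak o(x)\ge0\quad\text{for all real }x.
\end{equation}
We call a pattern \emph{holomorphic} if it satisfies \eqref{hol}; in particular $d\ge 0$. A prime $p>\max(r,3)$ is \emph{admissible} if $24\mid cp+d$.

\begin{Definition}
Let $U_p\sum a(n)q^n=\sum a(pn)q^n$. A modular form $f$ with integer coefficients satisfies a Ramanujan type congruence modulo $p$ if $U_p^jf\equiv0\pmod{p^j}$ for all $j\ge1$. It has a congruence family if $U_p^jf\to0$ $p$-adically, at any rate. It satisfies a chimeral congruence if $U_pf\equiv0\pmod p$ but $f$ does not satisfy a Ramanujan type congruence.
\end{Definition}

Our main result treats every pattern in which a Klein form occurs.

\begin{Theorem}\label{main}
Let $(c,d;\vec e\,)$ be a holomorphic pattern with $\vec e\ne0$. Then $f_p$ has a congruence family for infinitely many admissible primes if and only if $c=d=0$ and
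\begin{equation}\label{two}
f_p=\frac{K_{p,u+v}K_{p,v-u}}{K_{p,u}^2K_{p,v}^2}\qquad\text{or}\qquad f_p=\frac{K_{p,2u}}{K_{p,u}^4}
\end{equation}
for fixed positive integers $u<v$. In these cases $k=2$ or $3$, respectively, and $U_pf_p=p^{k-1}f_p$ for every admissible $p$.
\end{Theorem}

The sufficiency of \eqref{two} comes from classical identities for the Weierstrass function, the first of which Bailey \cite{Ba} used for Ramanujan's identity modulo $5$. The content of the theorem is the necessity. In particular, no cuspidal pattern containing a Klein form has a congruence family at any large prime.

Eta quotients behave differently. For even $c$, define
$$
\eta^c|T_p=U_p(\eta^c)+\Big(\frac{-1}p\Big)^{c/2}p^{c/2-1}\eta(p\tau)^c .
$$
Here and below, on series with $p$-integral rational exponents, $U_p$ keeps the terms $q^\nu$ with $\nu\equiv0\pmod p$ and replaces $q$ by $q^{1/p}$. Let $\mathcal N_{k,p}\subseteq S_k(\SL)$ be the span of the normalized eigenforms for which $a(p)/p$ is an algebraic integer.

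\begin{Theorem}\label{eta}
Fix a holomorphic pattern with $\vec e=0$, so that $f_p=\eta(\tau)^c\eta(p\tau)^d$. For all sufficiently large admissible $p$, the form $f_p$ satisfies a Ramanujan type congruence modulo $p$ if and only if one of the following holds.
\begin{enumerate}[(1)]
\item $c=d=3$.
\item $d=0$ and $\eta^c\in\mathcal N_{k,p}$.
\item $c\ge4$ and $d\ge2$ are even, and $p^{-1}\eta^d\cdot(\eta^c|T_p)$ and $p^{c/2-3}\eta^c\cdot(\eta^d|T_p)$ are $p$-integral elements of $\mathcal N_{k,p}$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{fam}
Suppose that $c=d=3$, or $c=d=26$, or that $c\ge4$ and $d\ge2$ are even with $(c+d)/2\in\{4,6,8,10,14\}$. Then $\eta(\tau)^c\eta(p\tau)^d$ satisfies a Ramanujan type congruence modulo every prime $p\ge5$ with $24\mid cp+d$.
\end{Corollary}

For example, $\eta(\tau)^4\eta(p\tau)^4$ has $U_p$-eigenvalue $-p$ whenever $p\equiv5\pmod6$. At $p=17$ this is the exponent vector $(8,4,\ldots,4)$, which has to be added to the list in \cite[Theorem 1.4(5)]{HMOY}.

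The chimeral congruences have a geometric source. Put $y=e^{2\pi iz}$ and
$$
\vartheta(z,\tau)=y^{-1/2}\frac{(y,q/y;q)_\infty}{(q;q)_\infty^2},\qquad \phi(z,\tau)=\prod_{n=1}^r\vartheta(nz,\tau)^{e_n}.
$$
For a holomorphic pattern, $\phi$ is an elliptic function of $z$.

\begin{Theorem}\label{first}
Let $(0,d;\vec e\,)$ be a holomorphic pattern with $24\mid d$ and $\vec e\ne0$. Then $U_pf_p\equiv0\pmod p$ for infinitely many $p$ if and only if $\phi$ is the derivative of an elliptic function of $z$. In that case the congruence holds for every $p>\max(r,k,3)$.
\end{Theorem}

\begin{Corollary}\label{conj}
The four congruences of \cite[Corollary 7.1]{HMOY} hold without the restriction $p\le101$. Conjecture 7.7 of \cite{HMOY} is true, and its eight congruences are chimeral for all large $p$.
\end{Corollary}

The closest earlier nonexistence theorems are those of Kiming and Olsson \cite{KO} and of Ahlgren and Boylan \cite{AB}, who showed that Ramanujan's congruences for the partition function stop at $11$. They use theta cycles to exclude the first congruence. That cannot prove Theorem \ref{main}, because by Theorem \ref{first} the first congruence may hold for every large prime. We apply theta cycles instead to one character component of the image of $f_p$ under the Fricke involution. The component is chosen to have weight congruent to $p-3$ modulo $p-1$, a class in which $U_p$ is eventually injective modulo $p$. As $p$ grows, its first coefficients become those of a fixed combination of Eichler integrals, and the denominators of these integrals give the contradiction. Denominators of Eichler integrals were tied to ordinary primes, in a different way and at level one, by Calegari, Dimitrov and Tang \cite[\S15.5]{CDT} and by Wang, Yi and Zhang \cite{WYZ}.

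The paper is organized as follows. Section \ref{ell} expands $\phi$ in partial fractions. Section \ref{eis} studies the Eisenstein and Lambert series that result, and Section \ref{modp} reduces them modulo $p$. Theorem \ref{main} is proved in Section \ref{eig}, and Theorem \ref{eta} in Section \ref{etas}. Section \ref{chi} treats chimeral congruences, and Section \ref{disc} states what remains open.

\section{Elliptic Function Construction}\label{ell}

In Sections \ref{ell}--\ref{eig} we fix a holomorphic pattern with $\vec e\ne0$, so that $r\ge2$. The phrase ``large $p$'' refers to admissible primes exceeding a bound that depends only on the pattern. Put
$$
\kappa=-\sum_ne_n,\qquad h=k-\frac c2=\kappa+\frac d2,\qquad N=\operatorname{lcm}(1,\ldots,r),\qquad \Phi=\eta^d\phi .
$$
The function $\vartheta$ is the odd Jacobi theta function divided by $\eta^3$, up to a constant. Since $\sum n^2e_n=0$, the sum $\sum ne_n$ is even. The transformation laws of $\vartheta$ therefore show that $\phi$ has periods $1$ and $\tau$ and transforms under $\SL$ as a meromorphic Jacobi form of weight $\kappa$ and index $0$. Its order at a torsion point of exact order $M$ is $\sum_{M\mid n}e_n$, and it has no other zeros or poles. In particular $\phi$ is not constant, so it has a pole.

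Since $K_{p,n}=q^{n^2/2p}\vartheta(n\tau,p\tau)$, we have
\begin{equation}\label{spec}
f_p=\eta(\tau)^c\,\Phi(\tau,p\tau),\qquad f_p|W_p=C\,\eta(p\tau)^c\,\Phi(1/p,\tau),
\end{equation}
where $W_p$ is the Fricke involution and $C\ne0$.

For $j\ge1$, let $\Li_{1-j}(y)$ be the rational function $\sum_{\lambda\ge1}\lambda^{j-1}y^\lambda$, and define
$$
E_j(z)=E_j(z,\tau)=\sum_{n\ge0}\Li_{1-j}(q^ny)+(-1)^j\sum_{n\ge1}\Li_{1-j}(q^n/y).
$$
Then $E_{j+1}=y\,\partial_yE_j$, and the polar part of $E_j$ at $0$ is $(j-1)!(-2\pi iz)^{-j}$. We have $E_1(z+\tau)=E_1(z)+1$, and $E_j$ is elliptic for $j\ge2$. For $j\ge3$ it is a constant multiple of $\sum_{\omega\in\Z\tau+\Z}(z+\omega)^{-j}$.

For $t=(a,b)\in(\Z/N\Z)^2$ with $0\le a<N$, put $z_t=(a\tau+b)/N$. Consider families $D=(D_{j,t})$ of holomorphic functions of $\tau$, indexed by $t$ and by the integers $1\le j\le h$, which are bounded at $i\infty$ and satisfy
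\begin{equation}\label{equi}
(\eta^{-d}D_{j,t})|_{\kappa-j}\,\gamma=\eta^{-d}D_{j,t\gamma}\qquad(\gamma\in\SL).
\end{equation}
Each $D_{j,t}$ is a holomorphic modular form of weight $h-j$ with a multiplier of finite order. Hence it is constant if $j=h$, and it is zero or nonconstant if $j<h$. Also $D_{j,-t}=(-1)^{\kappa-j}D_{j,t}$.

Let $\D$ be the $\overline\Q$-space of such families with algebraic Fourier coefficients. Let $\D^*$ be the subspace of families supported on the $t$ of exact order $N$. These spaces are finite dimensional. Fix a basis of $\D^*$ in which each family involves a single $j$ and has algebraic integer coefficients.

\begin{Lemma}\label{pf}
There are a nonzero $D\in\D$ and a function $\Phi_0(\tau)$ such that
\begin{equation}\label{partial}
\Phi(z,\tau)=\Phi_0(\tau)+\sum_{j,t}D_{j,t}(\tau)E_j(z+z_t).
\end{equation}
The coefficients of the $D_{j,t}$ are integral at all primes greater than $\max(r,k)$.
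\end{Lemma}

\begin{proof}
Define $D_{j,t}$, for all $j\ge1$, by the polar part of $\Phi$ at $-z_t$. The residues add up to zero, so the sum in \eqref{partial} is elliptic, and \eqref{partial} follows from Liouville's theorem. The modularity of $\phi$ gives \eqref{equi}.

By the product formula, $\Phi(w-z_t,\tau)$ is $q^{\mathfrak o(a/N)}$ times a power series in $q^{1/N}$ whose coefficients are Laurent series in $2\pi iw$ over $\overline\Q$. By \eqref{hol}, every $D_{j,t}$ is bounded at $i\infty$. It is therefore a holomorphic form of weight $h-j$, and it vanishes for $j>h$.

The poles thus have order at most $k$. To compute their polar parts from the product, we need only invert integers up to $\max(r,k)$ and numbers $1-\zeta$ with $\zeta^N=1\ne\zeta$. This gives the last assertion.
\end{proof}

\section{Twisted Eisenstein Series and Their Denominators}\label{eis}

For a function $\delta$ on $(\Z/N\Z)^2$ and a function $w$ on the positive integers, put
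$$
\hat\delta(a,\lambda)=\sum_{b\bmod N}\delta(a,b)\zeta_N^{\lambda b},\qquad
L(w,\delta)=\sum_{a,\lambda\ge1}w(\lambda)\hat\delta(a,\lambda)\,q^{a\lambda/N},
$$
where $\zeta_N=e^{2\pi i/N}$. Let $\chi$ be a nontrivial character modulo $p$, let $\mathfrak g(\bar\chi)$ be the Gauss sum of its conjugate, and define
$$
\E_{j,t}=\frac1{\mathfrak g(\bar\chi)}\sum_{u=1}^{p-1}\bar\chi(u)E_j(u/p+z_t).
$$
If $\delta(-t)=(-1)^j\chi(-1)\delta(t)$, then expanding the definition gives
\begin{equation}\label{lam}
\sum_t\delta(t)\E_{j,t}=\text{constant}+2L\big(\chi(\lambda)\lambda^{j-1},\delta\big).
\end{equation}

The first lemma is the standard use of distribution relations, as in \cite{KL}.

\begin{Lemma}\label{dist}
For every $D\in\D$ there is $D'\in\D^*$, depending on $\chi$, such that for each $j$ and all $\tau,\tau'$,
$$
\sum_tD_{j,t}(\tau')\E_{j,t}(\tau)=\sum_tD'_{j,t}(\tau')\E_{j,t}(\tau).
$$
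\end{Lemma}

\begin{proof}
Call two families equivalent if they give the same sums. Suppose that $D$ involves a single $j$ and is supported on the points of order $M<N$. Choose a prime $\ell$ with $\ell M\mid N$. It suffices to show that $D$ is equivalent to a family supported on the points of order $\ell M$.

For $t$ of order $M$, a comparison of poles and quasi-periods shows that $\sum_{\ell t'=t}E_j(z+z_{t'})-\ell^jE_j(\ell z+z_t)$ does not depend on $z$. Hence
$$
\sum_{\ell t'=t}\E_{j,t'}=\ell^j\chi(\ell)\E_{j,t},
$$
and $D$ is equivalent to the family $D^+_{j,t'}=\ell^{-j}\bar\chi(\ell)D_{j,\ell t'}$ in $\D$. If $\ell\mid M$, we are done.

Otherwise $D^+$ also has a part supported on the points of order $M$. This part is $\ell^{-j}\bar\chi(\ell)\sigma D$, where $\sigma$ is an operator of finite order. Since $1-\ell^{-j}\bar\chi(\ell)\sigma$ is invertible, we can write $D=(1-\ell^{-j}\bar\chi(\ell)\sigma)\tilde D$. Then $D$ is equivalent to the part of $\tilde D^+$ supported on the points of order $\ell M$.
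\end{proof}

In the next two lemmas, $\epsilon$ is any completely multiplicative function with values $\pm1$.

\begin{Lemma}\label{ind}
Let $w(\lambda)=\epsilon(\lambda)\lambda^{-\sigma}$ with $\sigma\ge2$. If $\delta$ is a complex valued function supported on the points of order $N$, and $L(w,\delta)=0$, then $\delta=0$.
\end{Lemma}

\begin{proof}
For $n$ composed of primes dividing $N$, and for units $u,v$ modulo $N$, put
$$
R_n(u,v)=\sum_{a\lambda=n}w(\lambda)\hat\delta(ua,v\lambda).
$$
Take distinct primes $P\equiv u$ and $P'\equiv v\pmod N$. The coefficient of $q^{nPP'/N}$ in $L(w,\delta)$ is
$$
R_n(uv,1)+w(P)R_n(v,u)+w(P')R_n(u,v)+w(P)w(P')R_n(1,uv).
$$
Both $w(P)$ and $w(P')$ take infinitely many values, so $R_n(u,v)=0$ for all $n,u,v$.

These equations are stable under rescaling the two variables by units. We may therefore assume that $\hat\delta(ua,v\lambda)=\psi_1(u)\psi_2(v)\hat\delta(a,\lambda)$ for two characters $\psi_1,\psi_2$. By the Chinese remainder theorem, the space of such $\delta$ is a tensor product over the prime powers $\ell^g\,\|\,N$. The map $\delta\mapsto(R_n(1,1))_n$ is, up to nonzero factors, the tensor product of the corresponding local maps, with each $w(\ell)$ multiplied by a root of unity. So it suffices to take $N=\ell^g$ and $0<|x|<1/\ell$, and to deduce $\delta=0$ from
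\begin{equation}\label{loc}
\sum_{l=0}^nx^l\,\hat\delta(u\ell^{n-l},v\ell^l)=0\qquad(n\ge0,\ \ell\nmid uv).
\end{equation}
The condition on the support of $\delta$ gives
\begin{equation}\label{mean}
\sum_{\mu\bmod\ell}\hat\delta(a,\lambda+\mu\ell^{g-1})=0\qquad\text{if }\ell\mid a .
\end{equation}

We claim that $\hat\delta(a,v\ell^l)=0$ when $\ell\mid a$ and $l\le g-2$. Use induction on $l$. In \eqref{loc}, take $n>l$ and let $v$ vary in a class modulo $\ell^{g-l-1}$. The terms before the $l$th vanish, and those after it do not change. So the $l$th term is constant on the class, and it vanishes by \eqref{mean}.

The same argument for $l=g-1$ shows that, for $i\ge1$, the value $\hat\delta(u\ell^i,v\ell^{g-1})$ does not depend on $v$. Call it $-Y_i$. By \eqref{mean}, $\hat\delta(u\ell^i,0)=(\ell-1)Y_i$. For $n<g$, equation \eqref{loc} now says that $\hat\delta(u,v\ell^n)=0$. For $n\ge g$ it reads
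$$
-x^{g-1}Y_{n-g+1}+(\ell-1)\sum_{l=g}^{n-1}x^lY_{n-l}+x^n\hat\delta(u,0)=0 .
$$
Subtracting $x$ times this equation from the next one gives $Y_{i+1}=\ell xY_i$ for $i\ge1$. But $Y_i$ is constant for $i\ge g$, and $\ell x\ne0,1$. Hence all $Y_i$ vanish, and so does $\hat\delta(u,0)$.
\end{proof}

Let $\theta=q\,d/dq$ and $s=k+2$. For $D\in\D^*$, write $D_j$ for the function $t\mapsto D_{j,t}$, and define the $q$-series
$$
S_\epsilon(D)=\sum_jL(w_j,D_j),\qquad w_j(\lambda)=\epsilon(\lambda)\lambda^{j-1-s}.
$$

\begin{Lemma}\label{den}
Suppose that $D\in\D^*$ is nonzero and involves only indices $j<h$. For every $J\ge0$ there are infinitely many primes $\ell$ at which some coefficient of $\theta^JS_\epsilon(D)$ is not integral.
\end{Lemma}

\begin{proof}
Put
$$
F_n(X)=\sum_jX^{j-1}\sum_{a\lambda=n}w_j(\lambda)\hat D_j(a,\lambda).
$$
The coefficients of this polynomial are holomorphic modular forms of positive weight. By Lemma \ref{ind}, applied at a fixed $\tau$, some $F_n$ is nonzero. Take the least such $n$. A nonzero form of positive weight is not constant, so for some $\nu>0$ the coefficient of $q^\nu$ in $F_n(X)$ is a nonzero polynomial $\Pi(X)\in\overline\Q[X]$. Its degree is less than $s$.

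Let $\ell\equiv1\pmod N$ be a large prime. The terms of $S_\epsilon(D)$ with $\ell\nmid\lambda$ are $\ell$-integral, and the others add up to
$$
\epsilon(\ell)\ell^{-s}\sum_{n'\ge n}q^{\ell n'/N}F_{n'}(\ell).
$$
Once $\ell>N\nu$, the coefficient of $q^{\ell n/N+\nu}$ in $S_\epsilon(D)$ is therefore $\pm\ell^{-s}\Pi(\ell)$ plus an $\ell$-integral number. It is not $\ell$-integral, and $\theta^J$ multiplies it by the $\ell$-adic unit $(\ell n/N+\nu)^J$.
\end{proof}

We now choose the character. For each large $p$, fix a prime $\mathfrak p$ of $\overline\Q$ above $p$, and put
\begin{equation}\label{m}
m=\begin{cases}p-1-s&\text{if $c$ is even},\\ (p-1)/2-s&\text{if $c$ is odd}.\end{cases}
\end{equation}
From now on $\chi$ is the character modulo $p$ determined by
$$
\chi(\lambda)\equiv\lambda^m\equiv\Big(\frac\lambda p\Big)^c\lambda^{-s}\pmod{\mathfrak p}\qquad(p\nmid\lambda).
$$
The reason for this choice is the congruence
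\begin{equation}\label{wt}
\frac{cp}2+h+m\equiv p-3\pmod{p-1}.
\end{equation}
Its left side equals $(cp+d)/2+\kappa+m$, so $\chi(-1)=(-1)^\kappa$. Thus \eqref{lam} applies to every $D_j$.

\begin{Lemma}\label{mann}
Fix $j$ and a nonzero function $\delta:(\Z/N\Z)^2\to\overline\Q$ with $\delta(-t)=(-1)^{\kappa-j}\delta(t)$. Then $\sum_t\delta(t)\E_{j,t}\ne0$ for large $p$.
\end{Lemma}

\begin{proof}
Choose $n$ such that $\hat\delta(a,\lambda)\ne0$ for some factorization $n=a\lambda$. If the sum vanishes, then \eqref{lam} gives
$$
\sum_{a\lambda=n}\lambda^{j-1}\hat\delta(a,\lambda)\chi(\lambda)=0 .
$$
We use Mann's theorem in its form for number fields \cite{DZ}: in a linear relation among roots of unity with nonzero coefficients in a fixed number field, the ratio of some two of the roots has order bounded in terms of the field and the number of terms. Thus $\chi(\lambda)^B=\chi(\lambda')^B$ for two distinct divisors of $n$ and a bounded $B\ge 1$. Then $p$ divides $\lambda^{2sB}-\lambda'^{\,2sB}$, so $p$ is bounded.
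\end{proof}

\section{Reduction Modulo $p$}\label{modp}

Let $\F=\overline\F_p$, and let $M_w(\F)$ be the space of modular forms of level one and weight $w$ over $\F$. The filtration $\omega(P)$ of a nonzero form is the least weight in which its $q$-expansion occurs. Let $A$ and $B$ be the reductions of the normalized Eisenstein series of weights $p-1$ and $p+1$. We use the following facts from \cite{SD} and \cite[\S2.2]{Se1}. The forms $A$ and $B$ are coprime. A form of weight $w$ has filtration less than $w$ exactly when it is divisible by $A$. The operator $U_p$ preserves weights modulo $p-1$, and
\begin{equation}\label{serre}
\omega(U_pP)\le p+\frac{\omega(P)-1}p .
\end{equation}

The next lemma is Tate's computation of theta cycles \cite{Jo}, carried out with an eta multiplier; compare \cite{KO}.

\begin{Lemma}\label{cycle}
Let $0\le b<24$ and $0\ne P\in M_w(\F)$ with $w<p-1$. Put $H=\eta^bP$ and $\mu=w+b/2$. Suppose that $U_pH=0$, and that $J$ is an integer with $1\le J<p-1$ and $J\equiv1-\mu\pmod p$. Then $\theta^JH$ is a nonzero element of $\eta^bM_{w+2J-p+1}(\F)$.
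\end{Lemma}

\begin{proof}
Put $\omega(\eta^bQ)=b/2+\omega(Q)$. If $Q$ is taken in weight $\omega(Q)$ and $\partial Q$ is its Serre derivative, normalized as in \cite{SD}, then
$$
12\,\theta(\eta^bQ)=\eta^b\big(A\,\partial Q+\omega(\eta^bQ)\,BQ\big).
$$
So $\theta$ raises $\omega$ by exactly $p+1$ unless $\omega\equiv0\pmod p$. In that case the result is lower by a positive multiple of $p-1$, and we speak of a drop.

Since $U_pH=0$, we have $\theta^{p-1}H=H$. Hence no $\theta^iH$ vanishes, and $\omega_i=\omega(\theta^iH)$ has period $p-1$, with $\omega_0=\mu$. Let the drops end at $0<i_1<\cdots<i_v\le p-1$, and write
$$
\omega_{i_a}=\omega_{i_a-1}+p+1-s_a(p-1).
$$
Then $\sum s_a=p+1$. Also $i_v=p-1$, because $\omega_0<b/2+p+1$.

Since $\omega_{i_a}\equiv1+s_a\pmod p$, each number $s_a+i_{a+1}-i_a$, with indices read cyclically, is a positive multiple of $p$. These numbers add up to $2p$, so $v\le2$. The first drop ends at $i_1=J<p-1$. Hence $v=2$ and $s_1=J+1$, which gives $\omega_J=\mu+2J-p+1$.
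\end{proof}

\begin{Corollary}\label{inj}
For $p\ge7$, the operator $U_p$ maps $M_{p-3}(\F)$ injectively to itself.
\end{Corollary}

\begin{proof}
The space is stable by \eqref{serre}. If $H\ne0$ were in the kernel, Lemma \ref{cycle} with $J=4$ would give a nonzero form of weight $6$ without constant term. There is no such form.
\end{proof}

The following lemma is the central step.

\begin{Lemma}\label{key}
For large $p$ the following holds. If $D\in\D^*$, and the series
$$
G=\eta(p\tau)^c\sum_{j,t}D_{j,t}\E_{j,t}
$$
satisfies $U_p^nG\to0$ uniformly in the $\mathfrak p$-adic topology, then $D=0$.
\end{Lemma}

\begin{proof}
Suppose that there is a nonzero such $D$, depending on $p$, for infinitely many $p$. After passing to a subsequence, $(\frac\lambda p)^c$ converges for each $\lambda$ to a value $\epsilon(\lambda)$. Scale $D$ so that its coordinates in the fixed basis are $\mathfrak p$-integral and one of them is a unit. We show that all the coordinates vanish modulo $\mathfrak p$.

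\emph{Step 1: passage to level one.} For $t\ne0$ we have $\E_{j,t}\equiv E_{j+m}(z_t)\pmod{\mathfrak p}$. This is clear for the nonconstant terms. A constant term occurs only for $t=(0,b)$. The two constant terms are then the values at $x=\zeta_N^b$ of the rational functions $\sum\chi(\lambda)\lambda^{j-1}x^\lambda$ and $\sum\lambda^{j+m-1}x^\lambda$. These functions are congruent, and their denominators divide a power of $1-x^p$, whose value is a $\mathfrak p$-unit. Therefore
$$
G\equiv\eta^{cp}H,\qquad H=\sum_{j,t}D_{j,t}E_{j+m}(z_t).
$$
Let $b$ now denote the least nonnegative residue of $d$ modulo $24$. By \eqref{equi}, $H$ is $\eta^b$ times a holomorphic form of level one, and it has weight $\mu=h+m<p-1$.

The form $\eta^{cp}H$ has level one. By \eqref{serre}, the filtration of $U_p(\eta^{cp}H)$ is at most $p+c/2+1<2p-4$. So by \eqref{wt} this form lies in $M_{p-3}(\F)$. A power of $U_p$ kills it, so it is zero by Corollary \ref{inj}. Since $U_p(\eta^{cp}H)\equiv\eta^cU_pH$, we obtain
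\begin{equation}\label{UH}
U_pH\equiv0\pmod{\mathfrak p}.
\end{equation}

\emph{Step 2: the theta cycle.} If $c$ is odd, then $\mu=(p-5-c)/2$, and Lemma \ref{cycle} with exponent $(7+c)/2$ leads to a negative weight. Hence $H\equiv0$, and we put $J=0$ and $V_0=0$.

If $c$ is even, then $\mu=p-3-c/2$. We put $J=4+c/2$, and let $V_0$ be $\eta^b$ times the space of level one forms of weight $6+(c-b)/2$. By Lemma \ref{cycle}, in both cases $\theta^JH$ is congruent to an element of $V_0$. Neither $J$ nor $V_0$ depends on $p$.

\emph{Step 3: the coordinates with $j<h$.} Let $V$ be the finite dimensional $\overline\Q$-space spanned by $V_0$, by the series $\theta^JX_{j,t}$ for all basis families $X$, and by the series $\theta^JS_\epsilon(X)$ for basis families with $j=h$. The last kind occurs only for even $c$, and then $h-1-s+J=1$. So every element of $V$ has bounded denominators.

By Lemma \ref{den}, the series $\theta^JS_\epsilon(X)$, for basis families with $j<h$, are linearly independent modulo $V$. Choose linear functionals dual to these series and vanishing on $V$. We can take each to be a finite $\overline\Q$-linear combination of Fourier coefficients, independent of $p$.

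For large $p$ in our subsequence, the functionals are $\mathfrak p$-integral. On the coefficients that they involve, \eqref{lam} gives
$$
H\equiv2S_\epsilon(D)+\sum_{j,t}C_{j,t}D_{j,t}\pmod{\mathfrak p},
$$
where $C_{j,t}$ is the constant term of $\E_{j,t}$. Apply $\theta^J$ and then the functionals. By Step 2, all coordinates of $D$ with $j<h$ vanish modulo $\mathfrak p$.

\emph{Step 4: the coordinates with $j=h$.} These exist only if $c$ is even. Now $H\equiv\sum_t\delta(t)E_{h+m}(z_t)$, with constants $\delta(t)=D_{h,t}$. Put $\delta'(a,b')=\delta(pa,b')$; this function is again supported on the points of order $N$. For $0<n<p$, the coefficient of $q^{n/N}$ in $U_pH$ is congruent to that in $2L(w_h,\delta')$.

By Lemma \ref{ind}, a fixed finite set of these coefficients defines an injective linear map on functions supported on the points of order $N$. The map remains injective modulo $\mathfrak p$ for large $p$. So \eqref{UH} gives $\delta\equiv0$. This contradicts the scaling of $D$.
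\end{proof}

\section{Eigenspace Characterization of Congruence Families}\label{eig}

Let $\psi$ be a nontrivial character modulo $p$ with $\psi(-1)=(-1)^k$, and put
$$
G_\psi=\tfrac12L(1-k,\psi)+\sum_{a,\lambda\ge1}\psi(\lambda)\lambda^{k-1}q^{a\lambda}.
$$
Its constant term is nonzero. The rationality of $f$ in the next lemma is essential, since it lets a congruence family pass through the Fricke involution.

\begin{Lemma}\label{fricke}
Suppose that $f\in M_k(\Gamma_1(p))$ has integer coefficients and a congruence family. Then the component of $f|W_p$ with character $\psi$ is a multiple of $G_\psi$ plus a combination of newforms whose $U_p$-eigenvalues lie in $\mathfrak p$.
\end{Lemma}

\begin{proof}
Let $Q$ be the monic polynomial of least degree with $Q(U_p)f=0$. Its coefficients are rational. If $Q=(X-\alpha)Q_1$, then $Q_1(U_p)f$ is a nonzero eigenvector whose iterates tend to $0$. So every root $\alpha$ of $Q$ has positive $\mathfrak p$-adic valuation. The same is true of $\bar\alpha$, which is also a root.

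The space $M_k(\Gamma_0(p),\bar\psi)$ has a basis of $U_p$-eigenforms. It consists of the newforms, the series $G_{\bar\psi}$, and, if $k\ge2$, the series $G_\psi|W_p$. Every basis element that occurs in $f$ has a root of $Q$ as its eigenvalue. This excludes $G_{\bar\psi}$, whose eigenvalue is $1$. Finally, $W_p$ sends each newform to a multiple of the newform with conjugate coefficients \cite{AL}.
\end{proof}

We also need to know which Eisenstein series are products. The classical identities \cite[Chapter XX]{WW} for $\wp(uz)-\wp(vz)$ and $\wp'(uz)$ read
\begin{equation}\label{wei}
E_2(uz)-E_2(vz)=\frac{\vartheta((u+v)z)\,\vartheta((v-u)z)}{\vartheta(uz)^2\,\vartheta(vz)^2},\qquad E_3(uz)=\frac{\vartheta(2uz)}{\vartheta(uz)^4}.
\end{equation}

\begin{Lemma}\label{class}
Suppose that $c=d=0$, $k\ge2$, and
$$
\phi(z,\tau)=\phi_0(\tau)+\sum_{n\ge1}\gamma_nE_k(nz),
$$
where $\phi_0=O(q)$ and the sum is finite with constant coefficients. Then $\phi$ is one of the functions \eqref{wei}.
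\end{Lemma}

\begin{proof}
Let $u$ and $v$ be the least and greatest elements of $I=\{n:\gamma_n\ne0\}$. Put
$$
P(y)=\sum_n\gamma_ny^n,\qquad R(y)=\sum_{\lambda\ge1}\lambda^{k-1}P(y^\lambda),\qquad T(y)=\sum_ne_n(y^n+y^{-n}-2).
$$
The product for $\phi$ gives $\phi=R(y)(1-qT(y)+O(q^2))$. Comparing coefficients of $q$, we find
\begin{equation}\label{RT}
-R(y)T(y)=P(y)+(-1)^kP(1/y)+\alpha,
\end{equation}
where $\alpha$ is the coefficient of $q$ in $\phi_0$. The orders at $y=0$ show that $r=u+v$.

At $z=\tau/r$ the function $\phi$ has order $e_r\ne0$. It has no pole there, because $r>v$. Hence
$$
0=\phi(\tau/r,\tau)=\phi_0+\sum_{a,\lambda\ge1}\lambda^{k-1}\beta(a)q^{a\lambda/r}.
$$
Here $\beta$ has period $r$, $\beta(0)=0$, and $\beta(a)=\gamma_a+(-1)^k\gamma_{r-a}$ for $0<a<r$. The least $a$ with $\beta(a)\ne0$ would give a term that cannot cancel. So $\beta=0$ and $\phi_0=0$. In particular $I$ is symmetric about $r/2$, and \eqref{RT} becomes
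\begin{equation}\label{T}
T(y)=(y^{-r}-1)\frac{P(y)}{R(y)}=y^{-r}\big(1-2^{k-1}y^u+O(y^{u+1})\big).
\end{equation}
Thus $e_r=1$ and $e_v=-2^{k-1}$.

At the points of order $v$, the function $\phi$ has a pole of order $k$, so $\sum_{v\mid n}e_n=-k$. If $u=v$, this says that $1-2^{k-1}=-k$. Then $k=3$, and we have the second function in \eqref{wei}. If $u<v$, it says that $2^{k-1}=k$, so $k=2$.

It remains to show that $I=\{u,v\}$ when $k=2$. Otherwise let $u'$ be the second smallest element of $I$. Then $v'=r-u'$ is the second largest, and $r/2\le v'<v$. We have $P/R=(1-y^u)^2+O(y^{u'})$. By \eqref{T}, the exponents $e_n$ with $v'<n<v$ all vanish, except that $e_{v-u}=1$ if $v-u$ lies in this range.

For irrational $x$, compute the order in $q$ of $\phi(x\tau,\tau)$ from the product and from the sum. With $\|\cdot\|$ the distance to the nearest integer, this gives
$$
\mathfrak o(x)=\min_{n\in I}\|nx\|.
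$$
The right side has slope $v$ just after $1/v$ and slope $-v'$ just before $1/v'$. On the left side, the $n$th term changes the slope by $-ne_n$ at each multiple of $1/n$. Since $2/r\ge1/v'$, the only such points strictly between $1/v$ and $1/v'$ are the $1/n$ with $v'<n<v$. The total change of slope is therefore $0$ or $-(v-u)$, and not $-(v+v')$. This is a contradiction.
\end{proof}

\subsection{A proof of Theorem \ref{main}}
If $p\nmid n$, and either $k\ge2$ or $0<n<p$, then
$$
E_k(n\tau,p\tau)=\sum_{\lambda\ge1}\lambda^{k-1}\Big(\sum_{0<a\equiv n\,(p)}q^{a\lambda}+(-1)^k\sum_{0<a\equiv-n\,(p)}q^{a\lambda}\Big).
$$
Here $p\mid a\lambda$ exactly when $p\mid\lambda$, so
\begin{equation}\label{eigen}
U_pE_k(n\tau,p\tau)=p^{k-1}E_k(n\tau,p\tau).
\end{equation}
Together with \eqref{wei}, this proves sufficiency and the last assertion.

Conversely, let $p$ be large and suppose that $f_p$ has a congruence family. Let $D$ be the family of Lemma \ref{pf}. The diamond operator $\langle u\rangle$ sends $\eta(p\tau)^c\Phi(1/p,\tau)$ to $(\frac up)^c\eta(p\tau)^c\Phi(u/p,\tau)$. By \eqref{spec} and \eqref{partial}, the component of $f_p|W_p$ with the nontrivial character $\psi=\chi\cdot(\frac\cdot p)^c$ is a nonzero constant times
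$$
G=\eta(p\tau)^c\sum_{j,t}D_{j,t}\E_{j,t}.
$$
By Lemma \ref{fricke}, there is $\gamma\in\overline\Q$ such that $U_p^n(G-\gamma G_\psi)\to0$ uniformly.

Suppose that $(c,d)\ne(0,0)$. Then $f_p|W_p$ and its diamond translates have order $(cp+d)/24>0$ at $i\infty$, so $\gamma=0$. By Lemma \ref{key}, the family $D'$ of Lemma \ref{dist} is zero. Hence
\begin{equation}\label{van}
\sum_tD_{j,t}(\tau')\E_{j,t}(\tau)=0
\end{equation}
for every $j$. Now $D$ does not depend on $p$. If $D_j\ne0$, we may apply Lemma \ref{mann} to a fixed nonzero Fourier coefficient of $D_j$, and this contradicts \eqref{van}. So $D=0$, contrary to Lemma \ref{pf}.

Thus $c=d=0$ and $h=k$. In this case $G_\psi=\frac12\E_{k,0}$, so subtracting $\gamma G_\psi$ changes only the constant $D_{k,0}$. The same argument gives \eqref{van} for $j<k$, and hence $D_j=0$ for $j<k$. By \eqref{equi}, the constants $D_{k,t}$ depend only on the order of $t$. The sum of $E_k(z+z_t)$ over the $t$ with $nt=0$ is $n^kE_k(nz)$ plus a function of $\tau$, for each $n\mid N$. So \eqref{partial} takes the form
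$$
\phi=\phi_0(\tau)+\sum_{n\mid N}\gamma_nE_k(nz).
$$
The constant term of $\phi_0$ is that of $f_p$, which is zero because $U_p^jf_p\to0$.

If $k=1$, then $\phi$ is odd and $E_1(-z)=-1-E_1(z)$. Hence $\phi_0$ is constant, and so it is zero. Then \eqref{eigen} gives $U_pf_p=f_p$, which is impossible. If $k\ge2$, Lemma \ref{class} shows that $\phi$ is one of the functions \eqref{wei}. The divisor of $\phi$ determines $\vec e$, and the theorem follows. \qed

\section{Applications to Eta Quotients}\label{etas}

\begin{proof}[Proof of Theorem \ref{eta}]
Put $f=\eta(\tau)^c\eta(p\tau)^d$ and $f^*=\eta(\tau)^d\eta(p\tau)^c$. Note that $U_pf=\eta^dU_p(\eta^c)$, and that $c$ and $d$ have the same parity.

Let $c$ be odd, and suppose that $U_p(\eta^c)\equiv0\pmod p$. Let $b$ be the least positive residue of $c$ modulo $24$. Lemma \ref{cycle}, with $J=(p+2-c)/2$, gives a nonzero form of level one and weight $3-(c+b)/2$. This forces $c=3$. By Jacobi's identity $\eta^3=\sum_{n\ge1}(\frac{-4}n)nq^{n^2/8}$, we then have
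$$
U_pf=\Big(\frac{-1}p\Big)pf^*.
$$
So the congruence modulo $p^2$ requires $U_p(\eta^d)\equiv0\pmod p$, which forces $d=3$. Conversely, if $c=d=3$, then $f^*=f$ and $U_pf=-pf$ for every admissible $p$.

Now let $c$ and $d$ be even, so that $k$ is even. If $c=0$, then $U_pf=\eta^d\not\equiv0$. If $c=2$, then again $U_pf\not\equiv0$, because the weight one newform $\eta(12\tau)^2$ has $a(p^2)=a(p)^2\pm1$. So assume that $c\ge4$.

For large $p$, every $p$-integral form in $S_k(\SL)$ is a $p$-integral combination of normalized eigenforms. The Hecke recursion then shows that
\begin{equation}\label{N}
U_p^jF\equiv0\pmod{p^j}\qquad\text{for all $j$ and all $p$-integral }F\in\mathcal N_{k,p}.
\end{equation}

Let $\mathcal R\subseteq S_k(\Gamma_0(p))$ be the sum of the generalized eigenspaces of $U_p$ whose eigenvalues are $p$ times an algebraic integer. If $f$ satisfies a Ramanujan type congruence, the forms $p^{-j}U_p^jf$ generate a lattice that is stable under $U_p/p$. Hence $f\in\mathcal R$.

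On the old space of a level one eigenform, $U_p$ has characteristic polynomial $X^2-a(p)X+p^{k-1}$. Its roots are complex conjugates \cite{De}. So this old space lies in $\mathcal R$ if $a(p)/p$ is integral, and it meets $\mathcal R$ trivially otherwise. Each newform is an eigenvector of $W_p$. It follows that $\mathcal R$ is stable under $W_p$ and that $\mathcal R\cap S_k(\SL)=\mathcal N_{k,p}$. With \eqref{N}, this settles the case $d=0$.

Let $d\ge2$, and put $\varepsilon=(-1)^{k/2}$. Admissibility gives $\varepsilon=(\frac{-1}p)^{c/2}=(\frac{-1}p)^{d/2}$, and $f|W_p=\varepsilon p^{(c-k)/2}f^*$. The trace of $f|W_p$ to level one is $f|W_p+p^{1-k/2}U_pf$, and similarly for $f^*$. Hence the forms
\begin{align*}
F&=U_pf+\varepsilon p^{c/2-1}f^*=\eta^d\cdot(\eta^c|T_p),\\
F^*&=U_pf^*+\varepsilon p^{d/2-1}f=\eta^c\cdot(\eta^d|T_p)
\end{align*}
lie in $S_k(\SL)$. If $f\in\mathcal R$, they lie in $\mathcal N_{k,p}$.

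Put $V=U_p/p$, $x_j=V^jf$ and $x_j^*=p^{c/2-2}V^jf^*$. Then $x_0$ and $x_0^*$ are integral, and
\begin{equation}\label{rec}
x_{j+1}=V^j(p^{-1}F)-\varepsilon x_j^*,\qquad x^*_{j+1}=V^j(p^{c/2-3}F^*)-\varepsilon p^{k-4}x_j .
\end{equation}
If (3) holds, then \eqref{N} and \eqref{rec} show that every $x_j$ is integral. Conversely, suppose that every $x_j$ is integral. Taking $j=0$ shows that $p^{-1}F$ is integral. Taking $j=1$ and using \eqref{N} shows that $x_1^*$ is integral, and hence so is $p^{c/2-3}F^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fam}]
The case $c=d=3$ was treated above. In the other cases $F=F^*=0$, so \eqref{rec} gives the congruence with no restriction on the size of $p$. Indeed, $S_k(\SL)=0$ for the five listed weights. For $c=d=26$ the admissible primes are those with $p\equiv11\pmod{12}$, and for these $\eta^{26}|T_p=0$ by \cite{Se2}.
\end{proof}

\section{Orbits and Chimeral Ramanujan Type Congruences}\label{chi}

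The permutations of exponents studied in \cite{HMOY} are induced, up to sign, by the diamond operators. These commute with $U_p$ and preserve the forms with integer coefficients \cite[\S12.3]{DI}. So for every $p$, a congruence $U_p^jf\equiv0\pmod{p^j}$ passes to the whole orbit of $f$. When $c=0$, the orbit of $f_p$ consists, up to sign, of the forms $\Phi(u\tau,p\tau)$ with $p\nmid u$.

\begin{proof}[Proof of Theorem \ref{first}]
In the notation of \eqref{partial}, we claim that $\phi$ is the derivative of an elliptic function exactly when $\Phi_0$ and all $D_{1,t}$ vanish. Indeed, the $D_{1,t}$ are proportional to the residues of $\Phi\,dz$. When they vanish, $\Phi_0$ is the period of $\Phi\,dz$ from $z$ to $z+1$. If this period vanishes for all $\tau$, then so does the period from $z$ to $z+\tau$, by modularity.

Let $p>\max(r,k,3)$ and $0<u<p/r$. Substitute $(u\tau,p\tau)$ for $(z,\tau)$ in \eqref{partial}. Each $E_j$ that occurs becomes a sum of terms $\zeta\lambda^{j-1}q^{\lambda(pa/N\pm u)}$, with $\zeta$ a root of unity. The exponent is divisible by $p$ exactly when $\lambda$ is. Hence $U_p$ kills, modulo $\mathfrak p$, all the terms with $j\ge2$. Taking $u=1$ proves sufficiency.

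The remaining terms give
$$
U_p\Phi(u\tau,p\tau)\equiv\Phi_0(\tau)+\sum_{b\bmod N}D_{1,(0,b)}(\tau)\frac{\zeta_N^{pb}q^u}{1-\zeta_N^{pb}q^u}+O(q^{p/r-u})\pmod{\mathfrak p}.
$$
Suppose that $U_pf_p\equiv0\pmod p$ for infinitely many $p$, which we may take in one class $\rho$ modulo $N$. Then the left side vanishes for every $u$. Letting $p$ grow, we find that
$$
\Phi_0+\sum_{b\bmod N}D_{1,(0,b)}\frac{\zeta_N^{\rho b}Y}{1-\zeta_N^{\rho b}Y}=0
$$
in characteristic zero for $Y=q,q^2,\ldots$. So it holds identically in $Y$. Thus $\Phi_0$ and all $D_{1,(0,b)}$ vanish, and by \eqref{equi} so do all $D_{1,t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Up to sign, the products of \cite[Corollary 7.1]{HMOY} are obtained by evaluating \eqref{wei} at $(\tau,p\tau)$. Take $u=(p-1)/2$ in the second identity, and
$$
(u,v)=\Big(1,\frac{p-3}2\Big),\quad\Big(1,\frac{p-1}2\Big),\quad\Big(\frac{p-3}2,\frac{p-1}2\Big)
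$$
in the first. The congruences follow from \eqref{eigen}.

The eight products of \cite[Conjecture 7.7]{HMOY} are $\pm\Phi(u\tau,p\tau)$ for the following patterns, all with $c=0$ and $k=3$. The last two columns list the orders $M>1$ of the torsion points at which $\phi$ has a pole.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$\vec e$ & $d$ & $u$ & double poles & triple poles\\
\midrule
$(-5,3,0,-2,1)$ & $0$ & $1$ & $4$ & \\
$(2,-4,-3,1,1)$ & $0$ & $1$ & & $2,3$\\
$(-1,-1,-3,2)$ & $0$ & $1$ & & $3$\\
$(-2,1,-3,0,1)$ & $0$ & $(p+1)/2$ & & $3$\\
$(-5,4,-3,1)$ & $0$ & $1$ & & $3$\\
$(-2,3,-3,-2,0,0,1)$ & $0$ & $(p+1)/2$ & $4$ & $3$\\
$(-3,2,-1,-2,0,1)$ & $0$ & $1$ & $4$ & \\
$(5,2,2,1,1,-2)$ & $24$ & $1$ & $6$ & \\
\bottomrule
\end{tabular}
\end{center}
In each row $\sum n^2e_n=0$, so $\mathfrak o$ is piecewise linear. Its slope increases only at multiples of $1/M$ for the listed $M$, and its values there are $0$, $1/2$ or $1$. So the patterns are holomorphic.

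Each $\phi$ is odd, so $\phi\,dz$ is invariant under $z\mapsto-z$. This map acts as $-1$ on the homology of the torus. Hence $\phi\,dz$ is exact as soon as its residues vanish. By the residue theorem, it suffices to check this away from the origin.

Let $Z(z)$ be the Weierstrass zeta function minus the $\mathbb R$-linear function that makes it periodic. It is odd. Up to a factor independent of $z$, the function $\phi$ is the product of the Weierstrass functions $\sigma(nz)^{e_n}$. So at a point $z_0$ of order $M$,
$$
\phi(z_0+w)=Cw^{\sum_{M\mid n}e_n}\exp\big(\alpha w-\tfrac12\beta w^2+O(w^3)\big),
$$
where
$$
\alpha=\sum_{M\nmid n}ne_nZ(nz_0),\qquad \beta=\sum_{M\nmid n}n^2e_n\wp(nz_0).
$$
The residue vanishes at a double pole if $\alpha=0$, and at a triple pole if $\alpha^2=\beta$.
\begin{itemize}
\item For $M=2$, we have $\alpha=0$ and $\beta=(2-27+25)\wp(z_0)=0$.
\item For $M=3$, each of the five rows has $\sum ne_n(\frac n3)=\pm9$ and $\sum_{3\nmid n}n^2e_n=27$. The addition formula for the zeta function gives $\wp(z_0)=3Z(z_0)^2$, so $\alpha^2=\beta$.
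\item For $M=4$, each of the three rows has $\sum ne_n(\frac{-4}n)=0$, so $\alpha=0$.
\item For $M=6$, we have $\alpha=(5-5)Z(z_0)+(4-4)Z(2z_0)=0$.
\end{itemize}
Theorem \ref{first} now gives the first congruence for all $p\ge11$. None of these patterns has the form \eqref{two}, so by Theorem \ref{main} the congruences are chimeral for large $p$.
\end{proof}

\section{Discussion of the Remaining Cases}\label{disc}

Our results concern a fixed pattern and large primes, and we have not computed how large the prime must be. They do not classify exponent vectors whose shape changes with $p$ other than by the permutations of Section \ref{chi}. Such vectors lead to elliptic functions of several variables, for which the finitely many constants $C_{j,t}$ in the proof of Lemma \ref{key} are replaced by infinitely many.

Conditions (2) and (3) of Theorem \ref{eta} cannot be made more explicit without settling open problems of level one. Let $\tau(n)$ denote Ramanujan's function. For $(c,d)=(24,0)$, the condition is $p\mid\tau(p)$. It fails for a positive proportion of primes \cite{WYZ}, but it is not known whether it holds infinitely often. For $(c,d)=(24,24)$, the congruence would hold at any prime $p\ge5$ with $\tau(p)=0$, and Lehmer's conjecture asserts that there is no such prime.

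\begin{thebibliography}{99}

\bibitem{AB} S. Ahlgren and M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. 153 (2003), 487--502.

\bibitem{AL} A. O. L. Atkin and W.-C. W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978), 221--243.

\bibitem{Ba} W. N. Bailey, \emph{A note on two of Ramanujan's formulae}, Quart. J. Math. Oxford (2) 3 (1952), 29--31.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, in Seminar on Fermat's Last Theorem, CMS Conf. Proc. 17, Amer. Math. Soc., 1995, 39--133.

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{On sums of roots of unity}, Monatsh. Math. 129 (2000), 97--108.

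\bibitem{GKS} F. Garvan, D. Kim and D. Stanton, \emph{Cranks and $t$-cores}, Invent. Math. 101 (1990), 1--17.

\bibitem{HMOY} T. Huber, N. Mayes, J. Opoku and D. Ye, \emph{Ramanujan type congruences for quotients of Klein forms}, arXiv version of March 2024.

\bibitem{Jo} N. Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. 270 (1982), 253--267.

\bibitem{KO} I. Kiming and J. B. Olsson, \emph{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. 59 (1992), 348--360.

\bibitem{KL} D. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem{Se1} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. 350, Springer, 1973, 191--268.

\bibitem{Se2} J.-P. Serre, \emph{Sur la lacunarit\'e des puissances de $\eta$}, Glasgow Math. J. 27 (1985), 203--221.

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. 350, Springer, 1973, 1--55.

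\bibitem{WYZ} H. Wang, S. Yi and B. Zhang, \emph{A positive proportion of primes are ordinary for Ramanujan's discriminant}, arXiv:2612.16169.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press, 1927.

\end{thebibliography}

\end{document}
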